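\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\dimo}[1]{\vspace{2pt}\noindent\textit{Proof of} \ref{#1}.}
\newcommand{\finedimo}[1]{{\hfill\hbox{\enspace\fbox{\ref{#1}}}}\vspace{5pt}}
\newcommand{\calT}{\mathcal{T}}

\title{A unimodal calculus for ideal triangulations of three-manifolds with embedded arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\small\noindent\textsc{Abstract}:
Let $M$ be a compact three-manifold and let $\alpha$ be a collection of properly embedded arcs.
Amendola showed that any two ideal triangulations of $M$ which contain $\alpha$ and have at least two tetrahedra are related by 2-3 and 3-2 moves preserving $\alpha$.
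We prove that all the 2-3 moves can be made before all the 3-2 moves.
For empty $\alpha$ this settles a conjecture of Burton and He.
More generally, any sequence of 2-3 and 3-2 moves can be replaced by one of this form, keeping every edge and every triangle that the given sequence keeps.}

\vspace{.5cm}

\section*{Introduction}

A calculus for a class of triangulations guarantees that any two of them are joined by a sequence of moves, but it says nothing about the shape of the sequence.
Call a move {\em positive} if it raises the number of tetrahedra, and {\em negative} if it lowers it.
The simplest shape one can ask for is a {\em unimodal} one, where every positive move precedes every negative move.
The two triangulations are then {\em dominated} by a third one, which is reached from each of them by positive moves alone.

The basic calculus in dimension three is due to Matveev~\cite{Matveev:calculus} and Piergallini~\cite{Piergallini}.
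Its moves are the 2-3 move and its inverse, called here the positive and the negative MP-move.
Amendola~\cite{Amendola} established it for the {\em marked ideal triangulations} of a pair $(M,\alpha)$, namely for the ideal triangulations of a compact 3-manifold $M$ having a given collection $\alpha$ of arcs among their edges (see also~\cite{RST} for empty $\alpha$).
In this paper we show that this calculus is unimodal: two marked ideal triangulations of $(M,\alpha)$ with at least two tetrahedra can be made isotopic by positive MP-moves only (Theorem~\ref{main:teo}).
There is no restriction on $M$ or on $\alpha$, and the one on the number of tetrahedra is necessary.

The unimodal calculi known so far need a second move, the L-move (also called lune move, or 0-2 move).
Makovetskii~\cite{makov} found a dominating triangulation using positive L-~and MP-moves on both sides, and Amendola extended this to marked triangulations~\cite[Theorem~3.1]{Amendola}.
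Burton and He~\cite{Burton-He} proved, in the unmarked case, that one can use only MP-moves on one side and only L-moves on the other.
They conjectured that MP-moves suffice on both sides, and they supported this with computer experiments.
Their conjecture is our Corollary~\ref{BH:cor}.
The difficulty is that the usual expression of a positive L-move in terms of MP-moves contains negative ones.

We work with the dual spines.
The first half of our argument adapts known ideas.
As in~\cite{makov} and~\cite[Section~3]{Amendola}, we record a move by a curve on the spine, we thicken the curve, and we slide it out of the way of later moves.
We attach to the thickened curve an arch, a device due to Matveev~\cite{Matveev:calculus,Matveev:book} which is also used in~\cite{Amendola,Burton-He,RST}.
The new part is the second half (Subsections~\ref{cleaning:subsec} and~\ref{building:subsec}).
There we show that, however complicated the curve has become, positive MP-moves bring it to a position where its thickening can itself be built by positive MP-moves.
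The construction is local, so it can also spare prescribed triangles (Theorem~\ref{reorder:teo}).

We do not obtain an efficient bound on the number of moves.
Moreover, our sequences create inessential edges and edges of degree one, so they do not give unimodal versions of the connectivity theorems of~\cite{KSS,Segerman}.

Section~\ref{appl:sec} contains consequences for arcs, for links, and for the partially truncated triangulations of Frigerio and Petronio.

\section{Definitions}

We work in the PL category.
Throughout, $M$ is a compact connected 3-manifold with non-empty boundary.
It may be non-orientable and it may have spheres in its boundary.
We denote by $\alpha$ a finite, possibly empty, collection of disjoint properly embedded arcs.

\subsection{Spines and moves}

\paragraph{Spines}
By a {\em spine} we mean a standard (or special) spine $P$ of $M$, up to isotopy; see~\cite{Amendola,Matveev:book}.
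Its {\em vertices}, {\em edges}, and {\em regions} are open cells, dual to the tetrahedra, triangles, and edges of an ideal triangulation of $M$.
This duality is a bijection between spines and ideal triangulations.
The vertices and edges of $P$ form a connected 4-valent graph $S(P)$.
The three germs of regions at a point of an edge are called {\em wings}, and the six germs of regions at a vertex are called {\em corners}.

To describe a portion of spine in a ball, we name the local components of its complement by capital letters.
A sheet is then named by the two letters it separates, an edge by three letters, and a vertex by four.
These names are only local: for instance, sheets with different names may belong to the same region of $P$.

\begin{rem}\label{recognition:rem}
Consider two portions of spine in a ball $U$ which agree on $\partial U$, and suppose that each of them, together with $\partial U$, cuts $U$ into cells.
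Suppose that their vertices and edges correspond, compatibly with the wings and with the identity of $\partial U$.
The correspondence extends over the regions, which are discs, and then over the complementary balls.
By the Alexander trick, the two portions are isotopic relative to $\partial U$.
We will check three local identities in this way.
\end{rem}

\paragraph{MP-move}
Let $e=ABC$ be an edge with distinct ends $ABCD$ and $ABCE$.
The {\em positive {\rm MP}-move along $e$} replaces $e$ and its ends by a triangular region $DE$, with vertices $ABDE$, $ACDE$, $BCDE$ and sides $ADE$, $BDE$, $CDE$.
Each of the six other germs of edges at the ends of $e$ is attached to the new vertex whose name contains its own.
All the old regions survive.
The sheets $AB$, $AC$, $BC$ lose a side, and the other six gain one.
The move takes place in an arbitrarily small neighborhood of the closure of $e$, and it is dual to the 2-3 move.
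Its inverse is the {\em negative} MP-move.

\paragraph{L-move}
Let $c$ be an arc properly embedded in a region $AB$, with distinct ends lying on edges $ABC$ and $ABD$.
The {\em positive {\rm L}-move along $c$} pushes a finger of $C$ along $c$ until it meets $D$.
Thus the edges are cut at the ends of $c$ and, on each side of $c$, the two loose ends are attached to a new vertex $ABCD$.
The two new vertices are joined by edges $ACD$ and $BCD$, which bound a bigon $CD$, and the region $AB$ is divided in two.
The result is a spine of $M$, denoted by $P_c$.
If $c$ is a small arc around a corner, the move is called a {\em positive {\rm V}-move}.

\paragraph{Arch}
Near a point of an edge $ABW$, the wings $AB$ and $AW$ form a disc.
Take a small half-disc in $A$ whose diameter lies on this disc and crosses the edge once.
Drill out of $A$ a thin tunnel along the semicircle, opening into $B$ at one end and into $W$ at the other.
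Add to the polyhedron the wall of the tunnel and what is left of the half-disc.
This is an {\em arch joining $W$ to $B$ through $A$}.
If $A_1$ and $A_2$ are the two sides of the half-disc, the arch has a single vertex $A_1A_2BW$.
Its germs $A_1BW$ and $A_2BW$ lie on the old edge, while $A_1A_2B$ and $A_1A_2W$ form a loop bounding the monogon $A_1A_2$.

\subsection{Marked triangulations and pinned spines}

\paragraph{Marked ideal triangulations}
A {\em marked ideal triangulation} $(\calT,\beta)$ of $(M,\alpha)$ consists of an ideal triangulation $\calT$ of $M$ and a collection $\beta$ of its edges which is isotopic, as a whole, to $\alpha$.
Every pair has one~\cite[Subsection~1.2]{Amendola}.
An MP-move which destroys no edge of $\beta$ is {\em admissible}, and it carries $\beta$ to the new triangulation.
In particular, all positive MP-moves are admissible.
We will use the following result.

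\begin{teo}[{\cite[Corollary~2.2]{Amendola}}]\label{Amendola:teo}
Any two marked ideal triangulations of $(M,\alpha)$, each having at least two tetrahedra, are related by a finite sequence of admissible {\rm MP}-moves.
\end{teo}

\paragraph{Pinned spines}
A {\em pinned spine} is a spine with finitely many labelled points, called {\em pins}, lying in its regions and edges.
The whole is viewed up to isotopy, and moves on it are required to take place away from the pins.
So a pin protects the region or the edge where it lies.
For pinned spines $P$ and $Q$ we write
$$P\preceq Q$$
if $Q$ is obtained from $P$ by a (possibly empty) sequence of positive MP-moves.

\section{The unimodal calculus}

Our aim is to strengthen Theorem~\ref{Amendola:teo} as follows.

\begin{teo}\label{main:teo}
Let $(\calT_1,\beta_1)$ and $(\calT_2,\beta_2)$ be marked ideal triangulations of $(M,\alpha)$, each having at least two tetrahedra.
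Then some marked ideal triangulation of $(M,\alpha)$ is obtained from each of them by positive {\rm MP}-moves only.
\end{teo}

No MP-move applies to a triangulation with one tetrahedron, so the hypothesis cannot be dropped.
Such a triangulation falls under the theorem after a single positive V-move.

The case without arcs gives the conjecture of~\cite{Burton-He}.
In its statement a vertex is called {\em internal} if its link is a sphere.

\begin{cor}\label{BH:cor}
Let $X$ be a compact connected $3$-manifold, possibly closed, with no spheres in its boundary.
Consider two triangulations of $X$, with self-adjacencies and multiple adjacencies allowed, and with one ideal vertex for each boundary component.
If they have the same number of internal vertices, and at least two tetrahedra each, then they are related by a sequence of 2-3 moves followed by a sequence of 3-2 moves.
\end{cor}

Both statements will follow from a reordering theorem.

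\begin{teo}\label{reorder:teo}
If two pinned spines $P_1$ and $P_2$ are related by {\rm MP}-moves, then there is a pinned spine $Z$ with $P_1\preceq Z$ and $P_2\preceq Z$.
\end{teo}

Dually, a sequence of MP-moves between ideal triangulations can be replaced by a unimodal one which keeps all the edges and triangles kept by the given sequence: it suffices to pin the dual cells.

The main case of Theorem~\ref{reorder:teo} is that of a spine $P$ with one positive move $P\preceq P'$ on one side and an arbitrary sequence $P\preceq Q$ on the other.
We treat it in three stages:
\begin{itemize}
\item we encode the single move by a curve $\gamma$ on $P$, whose thickening $P[\gamma]$ dominates $P'$;
\item we carry $\gamma$ to a curve $\delta$ on $Q$ such that $P[\gamma]\preceq Q[\delta]$;
\item we find a spine dominating both $Q$ and $Q[\delta]$.
\end{itemize}
All the spines in the rest of this section are pinned.

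\subsection{Short L-moves}

An arc $c$ properly embedded in a region is {\em short} if it cuts off a disc bounded by $c$ and by an embedded arc of $S(P)$ through exactly two vertices, and if the closure of this disc contains no pin.
The boundary of the disc then contains exactly one whole edge $e$, whose ends are distinct.
The next identity is known; it appears in the proof of~\cite[Theorem~3.1]{Amendola}.

\begin{lemma}\label{short:lem}
If $c$ is short, then $P_c$ is obtained from $P$ by two positive {\rm MP}-moves, the first of which is along $e$.
Both take place in an arbitrarily small neighborhood of the closed disc.
\end{lemma}

\dimo{short:lem}
Let $e=ABC$ have ends $ABCD$ and $ABCE$, with $c$ in the sheet $AB$.
Make the move along $e$, and then the move along the new edge $CDE$.
The second move creates a triangle $AB$ with vertices $ABCD$, $ABCE$, and $x=ABDE$.
Let $y$ be the vertex $ABDE$ created by the first move.
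The outgoing edges $ACD$, $BCD$ are attached to $ABCD$, the outgoing edges $ACE$, $BCE$ to $ABCE$, and the outgoing edges $ABD$, $ABE$ to $y$.
The vertices $x$ and $y$ are joined by edges $ADE$ and $BDE$, which bound a bigon.
By Remark~\ref{recognition:rem} this is $P_c$, and the new triangle is the disc cut off by $c$.
\finedimo{short:lem}

\subsection{Tracks and tubes}

\paragraph{Tracks}
Let $\gamma$ be an oriented simple arc in $P$ which avoids the vertices and the pins and has its ends in regions.
Suppose that it meets $S(P)$ at successive points $p_1,\ldots,p_m$, with $m\geq2$, and that at each of them it passes from one wing to another.
We call these points {\em crossings}, and we call the third wing at a crossing its {\em spare wing}.
The portion $c_i$ of $\gamma$ from $p_i$ to $p_{i+1}$ is a {\em chord}.

Each chord divides its region into two open discs.
Choose one of them, and call it the {\em pocket} of the chord.
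The boundary of the pocket consists of the chord and of a path in $S(P)$, the {\em rim}, which need not be embedded.
The arc $\gamma$ with its pockets is a {\em track} if the following hold:
\begin{itemize}
\item[(T1)] any two pockets are disjoint or nested;
\item[(T2)] no pocket contains an end of $\gamma$, and no pocket or rim contains a pin;
\item[(T3)] the component $\Lambda$ of $S(P)\setminus\{\mbox{pins}\}$ containing the crossings has at least two vertices.
\end{itemize}
The crossings do lie in a single component, because the rims join them.

A pocket $\Pi$ is {\em clean} if it contains no other pocket and no spare wing.
By (T1) and (T2), a clean pocket is disjoint from $\gamma$.
Hence:
\begin{itemize}
\item[$(*)$] among all the wings at all the crossings, the only ones meeting a clean pocket are the two which contain the ends of its chord.
\end{itemize}
In particular, its rim meets no crossing between its ends.
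A pocket is {\em short} if it is clean and its rim is an embedded arc through exactly two vertices.

\paragraph{Tubes}
Let $N$ be a thin regular neighborhood of $\gamma$ in $M$, and give the letter $W$ to its interior.
Consider the polyhedron $(P\setminus N)\cup\partial N$.
A crossing where $\gamma$ passes from $AB$ to $AC$ gives rise to two vertices $ABCW$, joined by an edge $BCW$ lying in the spare wing.
Two {\em side edges} run along each chord, and one {\em end edge} turns around each end of $\gamma$.

Suppose that $\gamma$ passes from $AB$ to $AC$ at $p_1$.
On the initial end edge $ABW$, close to the initial point of $\gamma$, we attach an arch joining $W$ to $B$ through $A$.
We denote the result by $P[\gamma]$.
It contains the pins of $P$ and it does not depend on the pockets.
For $2\leq i\leq m$, we define $P[\gamma_i]$ in the same way, where $\gamma_i$ is the initial portion of $\gamma$ which stops just after $p_i$.
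Thus $P[\gamma_m]=P[\gamma]$.

\begin{lemma}\label{tube:lem}
Let $\gamma$ be a track on $P$.
\begin{enumerate}
\item We have $P_{c_1}\preceq P[\gamma_2]$.
\item For $2\leq i<m$, the positive {\rm L}-move on $P[\gamma_i]$ along the part of $c_i$ outside the tube gives $P[\gamma_{i+1}]$.
\end{enumerate}
In particular, $P[\gamma]$ is a spine of $M$.
\end{lemma}

\dimo{tube:lem}
Extending the tube beyond $p_{i+1}$ amounts to pushing a finger of $W$ along $c_i$, which gives point~2.

For point~1, let $\gamma$ pass from $AB$ to $AC$ at $p_1$, and let $p_2$ lie on an edge $ACD$.
Take the tube around $\gamma_2$ without its arch.
At its initial end there is a bigon $BW$.
Deleting this bigon turns the tube into a finger of $B$, so it produces $P_{c_1}$.
The former edge $BCW$ is now an arc $b$ in a region of $P_{c_1}$.
It cuts off the disc $CW$, whose boundary consists of $b$, the two side edges, and the edge $CDW$ joining the two vertices over $p_2$.
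So $b$ is short, and by Lemma~\ref{short:lem} the L-move along $b$ is a composition of two positive MP-moves.

Let us look at the result in a ball containing $p_1$ and the initial end of the tube.
Write $A_1$ and $A_2$ for the letter $A$ at the two ends of $b$.
The L-move creates vertices $A_1A_2BC$ and $A_1A_2CW$.
They are joined by an edge $A_1A_2C$, and by a second edge whose germs are $A_1A_2B$ and $A_1A_2W$.
Make the positive MP-move along $A_1A_2C$.
It creates a triangle $BW$ with vertices
$$u_1=A_1BCW,\qquad u_2=A_2BCW,\qquad s=A_1A_2BW.$$
The vertex $u_j$ carries the outgoing edges $A_jBC$ and $A_jCW$, and it is joined to $s$ by $A_jBW$.
The edge $BCW$ joins $u_1$ to $u_2$.
The second edge above is now a loop at $s$ bounding a monogon $A_1A_2$.
Hence $u_1$ and $u_2$ are the two vertices over $p_1$, and $s$ is the vertex of an arch on the end edge, joining $W$ to $B$ through $A$.
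By Remark~\ref{recognition:rem}, we have obtained $P[\gamma_2]$.
\finedimo{tube:lem}

\subsection{Moves on tracks}

We introduce three moves on a pair $(P,\gamma)$, where $\gamma$ is a track on $P$.
The second and third are shown in Fig.~\ref{moves:fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
\fill[gray!35] (0,0)--(0.56,0.7)--(0.56,-0.7)--cycle;
\draw[very thick] (-2.2,0) node[left]{$ABC$} -- (0,0) -- (1.2,1.5) node[right]{$ABD$};
\draw[very thick] (0,0) -- (1.2,-1.5) node[right]{$ACD$};
\draw[dashed] (-1.2,0.7)--(-1.2,-0.7);
\draw (-1.2,1.5)--(-1.2,0.7)--(0.56,0.7)--(0.56,-0.7)--(-1.2,-0.7)--(-1.2,-1.5);
\fill (0,0) circle (2pt);
\node at (-0.15,0.25) {$v$};
\node at (-1.4,0.22) {$p$};
\node at (-0.2,1.2) {$AB$};
\node at (-0.2,-1.2) {$AC$};
\node at (1.3,0) {$AD$};
\begin{scope}[shift={(5.2,-1.2)}]
\fill[gray!35] (-1,1.2)--(-0.5,0)--(0.5,0)--(1,1.2)--cycle;
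\draw[very thick] (-1.5,2.4)--(-0.5,0)--(0.5,0)--(1.5,2.4);
\draw (-1,1.2)--(1,1.2);
\draw[dashed] (-1.2,1.68)--(1.2,1.68);
\fill (-0.5,0) circle (2pt);
\fill (0.5,0) circle (2pt);
\node at (0,0.98) {$c$};
\node at (0,1.93) {$d$};
\end{scope}
\end{tikzpicture}
\caption{A slide seen from $A$, with the new pocket shaded (left), and the arc $d$ of a fence around a short pocket (right).}
\label{moves:fig}
\end{figure}

\paragraph{Free move}
An edge is {\em free} if its ends are distinct and it contains neither crossings nor pins.
A {\em free move} is a positive MP-move along a free edge, made in a ball disjoint from $\gamma$.
The chords and their pockets survive, and they do not change outside the ball.

\paragraph{Slide}
Let $p$ be a crossing joined to a vertex $v$ by a segment of an edge which contains no other crossing and no pin.
Let $\gamma$ pass from $AB$ to $AC$ at $p$, and let $v=ABCD$.
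In a thin ball around the segment, we reroute $\gamma$ so that it runs from $AB$ across $ABD$ into $AD$, and then across $ACD$ into $AC$.
The old chords are changed by an isotopy, and their pockets follow them.
The pocket of the new chord is the small corner $AD$ at $v$; it is contained in, or disjoint from, each other pocket.
Again no pocket changes outside the ball.
This is the analogue of the Md-move of~\cite{Amendola}.

\paragraph{Fence}
Let $c$ be a chord with a short pocket $\Pi$.
Let $d$ be an arc parallel and very close to $c$, lying outside $\Pi$.
The {\em fence} around $\Pi$ replaces $P$ by $P_d$ and leaves $\gamma$ where it is.
The disc cut off by $d$ becomes a region whose only pocket is $\Pi$.
The pockets which strictly contained $\Pi$ lose this disc, and all other inclusions between pockets are unchanged.

\medskip
The three moves preserve (T1)--(T3).
We write $(P,\gamma)\rightsquigarrow(P',\gamma')$ for a finite sequence of them.

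\begin{lemma}\label{monotone:lem}
If $(P,\gamma)\rightsquigarrow(P',\gamma')$, then $P\preceq P'$ and $P[\gamma]\preceq P'[\gamma']$.
If only free moves are used, then also $P[\gamma_i]\preceq P'[\gamma_i]$ for $2\leq i\leq m$.
\end{lemma}

\dimo{monotone:lem}
It is enough to consider one move.
A free move takes place away from the tube, so it can be made on $P[\gamma]$ and on each $P[\gamma_i]$.

For a fence, the arc $d$ is short in $P$.
It is short also in $P[\gamma]$, where it cuts off the strip between $d$ and the tube: the boundary of this strip passes through exactly two vertices, the ends of a side edge.
Since $(P[\gamma])_d=P_d[\gamma]$, both relations follow from Lemma~\ref{short:lem}.

A slide does not change $P$.
Let $u_1$ and $u_2$ be the vertices of $P[\gamma]$ over $p$, with $u_2$ nearer to $v$.
The positive MP-move along the edge $ABC$ from $u_2$ to $v$ creates vertices $a=ABDW$, $a'=ACDW$, and $BCDW$.
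The edge $BCW$ now joins $u_1$ to $BCDW$.
The positive MP-move along it creates a triangle $AD$ with vertices $b=ABDW$, $b'=ACDW$, and $v'=ABCD$.
The edges inside the ball are now
$$
ab=BDW,\quad a'b'=CDW,\quad aa'=ADW,\quad bb'=ADW,
$$
$$
bv'=ABD,\quad b'v'=ACD.
$$
The side edges which ended at $u_2$ now end at $a$ and $a'$, and those which ended at $u_1$ now end at $b$ and $b'$.
The outgoing edges $ABD$ and $ACD$ are attached to $a$ and $a'$, while $ABC$ and $BCD$ are attached to $v'$.
By Remark~\ref{recognition:rem} this is the tube around $\gamma'$, with $a,b$ and $a',b'$ over the two new crossings.

The arch lies outside the ball and is not affected.
If $p=p_1$, then $\gamma'$ passes from $AB$ to $AD$ at its first crossing, so the arch prescribed for $\gamma'$ still joins $W$ to $B$ through $A$.
\finedimo{monotone:lem}

\begin{prop}\label{transport:prop}
If $\gamma$ is a track on $P$ and $P\preceq Q$, then there is a track $\delta$ on $Q$ with $P[\gamma]\preceq Q[\delta]$.
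\end{prop}

\dimo{transport:prop}
By induction, suppose that $Q$ is obtained by one move, along an edge $e$.
This edge contains no pin.
Slide all its crossings across one of its ends, beginning with the nearest one.
Since the ends of $e$ are distinct, none of the new crossings lies on $e$.
So $e$ becomes free, and we can make the move and apply Lemma~\ref{monotone:lem}.
\finedimo{transport:prop}

\subsection{Cleaning the pockets}\label{cleaning:subsec}

The pockets of $\delta$ may be deeply nested, and their rims may run many times through the same edges and through other crossings.
We now remove these defects.
A track is {\em sparse} if:
\begin{itemize}
\item[(S1)] every vertex of $\Lambda$ is an end of a free edge;
\item[(S2)] no edge contains two crossings;
\item[(S3)] no pocket contains a spare wing.
\end{itemize}
Free moves and fences preserve each of these properties.
For (S1), note that the sides of the new triangle or bigon are free, and that a free edge which is not destroyed stays free as long as one of its ends is an old vertex.

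\paragraph{Snips}
Let $f$ be a free edge, and choose one of the three sheets along it.
The {\em snip} along $f$ in this sheet is the L-move along a short arc parallel and very close to $f$.
By Lemma~\ref{short:lem}, it is a composition of two free moves.
It cuts one germ of edge at each end of $f$, and it creates a triangular region which has $f$ as a side and is disjoint from $\gamma$.
We call {\em inner} the new vertex on this triangle, and {\em outer} the other one.
All four edges at the inner vertex are free.
A germ at an old vertex which belonged to a free edge still belongs to a free edge after the snip.

\begin{lemma}\label{sparse:lem}
For every track $\gamma$ on $P$, we have $(P,\gamma)\rightsquigarrow(P',\gamma')$ with $\gamma'$ sparse.
\end{lemma}

\dimo{sparse:lem}
Choose a rooted tree, made of whole edges of $\Lambda$, which contains all the vertices of $\Lambda$.
Take its edges in order of increasing distance from the root, and slide all the crossings of each one across its end farther from the root.
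No crossing returns to an edge already treated.
In the end all the edges of the tree are free, so (S1) holds by (T3).

Call {\em old} the crossings present at this point.
We will replace them one at a time by {\em new} crossings, maintaining (S1) and the following property: each new crossing is the only crossing on its edge, and its spare wing lies in no pocket.
When no old crossing is left, the track is sparse.

Suppose that an old crossing is left.
It lies in $\Lambda$, and its edge contains no new crossing.
So some old crossing $p$ is joined to a vertex $v$ by a segment with no other crossing and no pin.
Let $g_1,g_2,g_3$ be the other three germs of edges at $v$.
By (S1), we can suppose that $g_1$ belongs to a free edge.
We make three snips:
\begin{itemize}
\item along the edge of $g_1$, in the sheet containing the corner $g_1g_2$;
\item along the edge of $g_2$, which is now free, in the sheet containing $g_2g_3$;
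\item along the edge of $g_3$, which is now free, in the sheet containing $g_3g_1$.
\end{itemize}
None of them cuts the segment from $p$ to $v$.
Afterwards $g_2$, $g_3$, and $g_1$ belong to three distinct free edges, joining $v$ to the inner vertices of the first, second, and third snip respectively.
Moreover, the three corners $g_ig_j$ lie in regions disjoint from $\gamma$.

Now slide $p$ across $v$.
The two new crossings lie on two of these three free edges, one on each.
Their spare wings lie in regions which contain no earlier chord, and they are not in the small new pocket.
So they lie in no pocket.
The vertex $v$ keeps one free edge, and so do the inner vertices, which had four.
No other vertex loses a free edge, so (S1) holds.
Finally, the new crossings created before lie outside the balls where these moves take place, and no edges have been merged, so they retain the required property.
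\finedimo{sparse:lem}

An MP-move along a rim need not shorten it, because the same pocket may occupy other corners at the ends of the edge.
The next lemma uses snips instead.

\begin{lemma}\label{shorten:lem}
Let $\Pi$ be a clean pocket of a sparse track.
Then $\Pi$ can be made short by free moves.
After one more free move, its rim is an embedded arc through exactly one vertex.
\end{lemma}

\dimo{shorten:lem}
Free moves keep the track sparse and $\Pi$ clean.
Write the rim as
$$f_0,\ v_1,\ f_1,\ \ldots,\ f_{k-1},\ v_k,\ f_k.$$
Here the $v_j$ are vertices, $f_0$ and $f_k$ are segments ending at crossings, and $f_1,\ldots,f_{k-1}$ are whole edges with no crossings and no pins.
Vertices and whole edges may be repeated.
By (S2), the two ends of the rim lie on different edges, so $k\geq1$.

We first arrange that $k\geq2$ and that $f_1$ is free.
If this is not the case, neither of the two germs used by the rim at its first corner belongs to a free edge.
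By (S1), another germ at $v_1$ does.
The free move along its edge inserts a side of the new triangle at the first corner, and this side is the new $f_1$.

Suppose now that $f_1$ is free and $k\geq3$.
For an edge $f$, let $\mu(f)$ be the number of indices $j$ with $2\leq j\leq k-1$ and $f_j=f$.
Set
$$\Phi=\sum_f\bigl(4^{\mu(f)}-1\bigr).$$
Make the snip along $f_1$ in the sheet containing the first two corners of $\Pi$.
It cuts $f_0$ near $v_1$ and $f_2$ near $v_2$.
The edge $f_2$ is different from $f_1$, which has only one germ at $v_2$.
It is also different from the edge containing $f_0$, which has a crossing.

The new rim runs along $f_0$ to the outer vertex, and then along the far part of $f_2$.
This part is the new $f_1$.
It joins a new vertex to an old one, so it is free.
Let $\mu=\mu(f_2)\geq1$.
Each of the other $\mu-1$ passages of the rim along $f_2$ now runs once along each of the two parts of $f_2$, and once along a side of the new bigon.
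By $(*)$, no other passage of the rim meets the point where $f_0$ is cut.
So the term of $f_2$ in $\Phi$ is replaced by four terms, each at most $4^{\mu-1}-1$, and all the other non-zero terms are unchanged.
Since
$$4\bigl(4^{\mu-1}-1\bigr)<4^\mu-1,$$
the non-negative integer $\Phi$ decreases.
We still have $k\geq2$ and $f_1$ free, so after finitely many snips $k=2$.
The rim is then embedded and $\Pi$ is short.

At this point $\Pi$ has just two corners, at the two ends of $f_1$ and in the same sheet.
The free move along $f_1$ merges them into one.
\finedimo{shorten:lem}

\begin{prop}\label{clean:prop}
For every track $\gamma$ on $P$, we have $(P,\gamma)\rightsquigarrow(P',\gamma')$, where $\gamma'$ is sparse and all its pockets are clean.
\end{prop}

\dimo{clean:prop}
By Lemma~\ref{sparse:lem}, we can suppose that $\gamma$ is sparse.
We argue by induction on the number of pairs of distinct nested pockets.
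If there is none, all the pockets are clean by (S3).
Otherwise, let $\Pi$ be minimal among the pockets strictly contained in another one.
It contains no other pocket, so it is clean.
Make it short by Lemma~\ref{shorten:lem}; this does not change the inclusions between pockets.
Then make the fence around $\Pi$.
The track is still sparse, and the number of nested pairs has decreased.
\finedimo{clean:prop}

\subsection{Construction of the dominating spine}\label{building:subsec}

We can now build the tube, one chord at a time.

\begin{prop}\label{building:prop}
For every track $\gamma$ on $P$, there is a spine $Z$ with $P\preceq Z$ and $P[\gamma]\preceq Z$.
\end{prop}

\dimo{building:prop}
By Proposition~\ref{clean:prop} and Lemma~\ref{monotone:lem}, we can suppose that $\gamma$ is sparse and that all its pockets are clean.
Free moves preserve these conditions and do not change the chords $c_1,\ldots,c_{m-1}$.
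Using Lemma~\ref{shorten:lem} repeatedly, we find spines
$$P\preceq Q_1\preceq Q_2\preceq\cdots\preceq Q_{m-1},$$
each obtained from the previous one by free moves, with the following properties.
In $Q_1$ the pocket of $c_1$ is short.
For $i\geq2$, in $Q_i$ the rim of $c_i$ is an embedded arc through exactly one vertex $v_i$.
Nothing is required in $Q_i$ of the lengths of the other rims.

Lemma~\ref{short:lem} and point~1 of Lemma~\ref{tube:lem} give
$$P\preceq Q_1\preceq (Q_1)_{c_1}\preceq Q_1[\gamma_2].$$
Let $2\leq i\leq m-1$.
The closure of the pocket of $c_i$ meets $\gamma$ only in $c_i$.
So in $Q_i[\gamma_i]$ the part of $c_i$ outside the tube cuts off a disc whose boundary is embedded and passes through exactly two vertices, namely $v_i$ and one of the vertices over $p_i$.
This arc is therefore short.
Lemma~\ref{monotone:lem}, followed by Lemma~\ref{short:lem} and point~2 of Lemma~\ref{tube:lem}, gives
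$$Q_{i-1}[\gamma_i]\preceq Q_i[\gamma_i]\preceq Q_i[\gamma_{i+1}].$$
Putting these relations together, we get $P\preceq Z$ for $Z=Q_{m-1}[\gamma]$.
On the other hand, $P[\gamma]\preceq Z$ by Lemma~\ref{monotone:lem}.
\finedimo{building:prop}

\dimo{reorder:teo}
We first prove the following statement.

\smallskip
{\em If $P'$ is obtained from $P$ by one positive {\rm MP}-move, and if $P\preceq Q$, then there is a spine $Z$ with $P'\preceq Z$ and $Q\preceq Z$.}
\smallskip

Let the move be along the edge $e$.
Take a short arc $c$ parallel and very close to $e$, and prolong it slightly at both ends into other wings.
With the thin disc between $c$ and $e$ as its only pocket, the resulting arc $\gamma$ is a track.
By Lemmas~\ref{short:lem} and~\ref{tube:lem}, and by Proposition~\ref{transport:prop}, there is a track $\delta$ on $Q$ such that
$$P'\preceq P_c\preceq P[\gamma]\preceq Q[\delta].$$
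Proposition~\ref{building:prop} provides $Z$ with $Q\preceq Z$ and $Q[\delta]\preceq Z$, which proves the statement.

Now let $P_1=R_0,R_1,\ldots,R_n=P_2$ be a sequence in which consecutive spines differ by an MP-move.
We construct spines $Z_j$ with $R_0\preceq Z_j$ and $R_j\preceq Z_j$, starting from $Z_0=R_0$.
If the move from $R_j$ to $R_{j+1}$ is negative, then $R_{j+1}\preceq R_j$, and we take $Z_{j+1}=Z_j$.
If it is positive, we apply the statement with $P=R_j$, $P'=R_{j+1}$, and $Q=Z_j$.
The spine $Z_n$ dominates both $P_1$ and $P_2$.
\finedimo{reorder:teo}

\dimo{main:teo}
By Theorem~\ref{Amendola:teo}, a sequence of admissible MP-moves leads from $(\calT_1,\beta_1)$ to $(\calT_2,\beta_2)$.
Pass to the dual spines and put one pin in each region dual to a marked edge.
These regions are never destroyed, so we get a sequence of moves between pinned spines.
Let $Z$ be given by Theorem~\ref{reorder:teo}.
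The required triangulation is the one dual to $Z$, marked by the edges dual to the pinned regions.
\finedimo{main:teo}

\dimo{BH:cor}
After an isotopy, the two triangulations have the same internal vertices.
Removing a small open ball around each of these, we get two ideal triangulations of one manifold $M$ with non-empty boundary.
Theorem~\ref{main:teo} applies with $\alpha=\emptyset$.
\finedimo{BH:cor}

\section{Applications}\label{appl:sec}

We give a direct consequence of Theorem~\ref{main:teo}, and then the unimodal forms of the two applications discussed in~\cite[Section~4]{Amendola}.

\subsection{Realizing arcs by positive moves}

\begin{cor}\label{arcs:cor}
Let $\calT_0$ be an ideal triangulation of $M$ with at least two tetrahedra.
There is an infinite sequence $\calT_0,\calT_1,\ldots$, each term obtained from the previous one by a positive {\rm MP}-move, with the following properties.
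\begin{enumerate}
\item Every ideal triangulation of $M$ with at least two tetrahedra can be turned into $\calT_n$ by positive {\rm MP}-moves, for all large $n$.
\item Every collection $\alpha$ of disjoint properly embedded arcs is isotopic to a collection of edges of $\calT_n$, for all large $n$.
\end{enumerate}
\end{cor}

\dimo{arcs:cor}
Only finitely many MP-moves apply to a given triangulation.
So, by Theorem~\ref{Amendola:teo}, the ideal triangulations with at least two tetrahedra form a countable set.
List them, and at the $j$-th stage use Theorem~\ref{main:teo} to prolong the sequence until it dominates the $j$-th one.
This gives point~1.
For point~2, take a marked ideal triangulation of $(M,\alpha)$ and apply a positive V-move to it.
Then use point~1, recalling that positive MP-moves destroy no edge.
\finedimo{arcs:cor}

\subsection{Links in 3-manifolds}

Let $L$ be a non-empty link in a closed connected 3-manifold $X$.
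A {\em distinguished triangulation} of $(X,L)$, as used by Baseilhac and Benedetti~\cite{BB}, is a triangulation of $X$ in which $L$ is a union of edges containing all the vertices.
Self-adjacencies and multiple adjacencies are allowed.
A {\em positive admissible {\rm B}-move} is a 1-4 move on a tetrahedron with an edge $e$ in $L$, after which $e$ is replaced in $L$ by the other two sides of a new triangle containing it.
The dominating triangulation of~\cite[Subsection~4.1]{Amendola} is reached by B-,~L-, and MP-moves.
The L-moves are not needed.

\begin{cor}\label{links:cor}
Given two distinguished triangulations of $(X,L)$, some distinguished triangulation is obtained from each of them by positive admissible {\rm B}-moves followed by positive {\rm MP}-moves.
No {\rm B}-move is needed if both have at least two tetrahedra and they have the same number of vertices on each component of $L$.
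\end{cor}

\dimo{links:cor}
A positive admissible B-move adds three tetrahedra, and one vertex on any chosen component of $L$.
So it suffices to prove the second assertion.
After an isotopy preserving $L$, the two triangulations have the same vertices.
Remove small open balls around them, and apply Theorem~\ref{main:teo} to the resulting manifold and to the arcs into which $L$ is cut.
\finedimo{links:cor}

\subsection{Partially truncated triangulations}

Let $\overline{X}$ be a compact connected orientable 3-manifold whose boundary is non-empty and contains no sphere.
Let $\mathcal{A}$ be a family of disjoint annuli in the non-toric components of $\partial\overline{X}$.
Let $X$ be obtained by removing $\mathcal{A}$ and the boundary tori.
Frigerio and Petronio~\cite{Frig-Petr} study hyperbolic structures with geodesic boundary on $X$ by means of {\em partially truncated triangulations}.
These correspond bijectively to the marked ideal triangulations of the pair obtained from $\overline{X}$ by collapsing each annulus $[-1,1]\times S^1$ of $\mathcal{A}$ to an arc $[-1,1]$, and their MP-moves are defined through this correspondence~\cite[Subsection~4.2]{Amendola}.
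Theorem~\ref{main:teo} therefore takes the following form.

\begin{cor}
Given two partially truncated triangulations of $X$, each having at least two tetrahedra, some partially truncated triangulation is obtained from each of them by positive {\rm MP}-moves only.
\end{cor}

\end{document}
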